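\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\sph{\mathbb{S}^{d-1}}
\def\BB{\mathbb{B}}
\def\la{\langle}
\def\ra{\rangle}
\def\CE{\mathcal{E}}
\def\CH{\mathcal{H}}
\def\CP{\mathcal{P}}
\def\CS{\mathcal{S}}
\def\CU{\mathcal{U}}
\def\CV{\mathcal{V}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Sobolev orthogonal polynomials of arbitrary order]
{Weighted Sobolev orthogonal polynomials of arbitrary order on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W_\mu(x)=(1-\|x\|^2)^\mu$, $\mu>-1$. For every $s\ge1$, a mutually orthogonal polynomial basis is constructed for the inner product
$$
\la f,g\ra=b_\mu\sum_{k=0}^s\lambda_k\int_{\BB^d}\nabla^kf(x)\cdot\nabla^kg(x)\,W_\mu(x)\,dx,
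$$
where $\nabla^k$ is the array of all partial derivatives of order $k$. The basis is generated from Jacobi polynomials and spherical harmonics by a recursion of $s+1$ terms with explicit data, and its asymptotic behavior is determined uniformly in all indices. The partial sums of the associated Fourier series are shown to approximate a function and its derivatives up to order $s$ simultaneously, with the best possible rate and the best possible asymptotic constant.
\end{abstract}

\maketitle

\section{Introduction}

The classical orthogonal polynomials on the unit ball $\BB^d$ of $\mathbb R^d$, $d\ge2$, are those of the inner product
$$
\la f,g\ra_\mu:=b_\mu\int_{\BB^d}f(x)g(x)W_\mu(x)\,dx,\qquad W_\mu(x):=(1-\|x\|^2)^\mu,\quad\mu>-1,
$$
where $b_\mu$ is fixed by $\la1,1\ra_\mu=1$. Sobolev inner products defined through the gradient were introduced on the ball by Xu \cite{Xu08}. P\'erez, Pi\~nar and Xu \cite{PPX} then treated $\la f,g\ra_\mu+\lambda\la\nabla f,\nabla g\ra_\mu$, in which both terms carry the same weight. Their main theorem gives a mutually orthogonal basis, whose radial parts they generate by a two--term relation with Jacobi polynomials.

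The subject of this paper is the inner product of arbitrary order $s\ge1$,
\begin{equation}\label{eq:main-ip}
\la f,g\ra_{s,\mu}:=\sum_{k=0}^s\lambda_k\la\nabla^kf,\nabla^kg\ra_\mu,\qquad\lambda_0,\lambda_s>0,\quad\lambda_1,\dots,\lambda_{s-1}\ge0.
\end{equation}
Here $\nabla^kf=(\partial_{i_1}\cdots\partial_{i_k}f)_{1\le i_1,\dots,i_k\le d}$, and inner products of arrays are summed over the entries. When all $\lambda_k=1$, this is the standard inner product of the weighted Sobolev space $H^s(W_\mu)$.

Several other Sobolev inner products on the ball have been studied since \cite{PPX}; see the survey \cite{MX}. Those in \cite{DFLPP,LPP,MPPR} are of first order, as is the one in the recent paper of Pi\~nar \cite{P26}, where a banded connection formula is obtained for a Dirichlet problem. Higher orders appear in \cite{LX,MPR}, for unweighted inner products built from the Laplacian and from boundary or point values. On the side of approximation, Li and Xu \cite{LX} proved simultaneous error estimates of optimal order for every $s$ when $\mu=0$, also in $L^p$, and Figueroa \cite{F23} proved them for every $\mu>-1$ when $s=1$. In both papers the standard inner product is replaced by an equivalent one with simpler lower order terms, and the constants in the final estimates are unspecified. We know of no earlier construction of a basis for \eqref{eq:main-ip} with $s\ge2$.

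We obtain three results, each for all $s\ge1$ and all $\mu>-1$. The first is a mutually orthogonal basis for \eqref{eq:main-ip}, generated together with its norms by an explicit recursion of $s+1$ terms (Theorem \ref{thm:basis}). Its case $s=1$ is the main theorem of \cite{PPX}. The second says that a basis element of degree $n$ agrees with an explicit Jacobi--type polynomial up to a relative error $O(n^{-2})$, uniformly in the remaining indices (Theorem \ref{thm:asymp}). The third concerns the partial sum $\CS_nf$ of the Fourier series in this basis. For $0\le k\le s\le r$,
\begin{equation}\label{eq:intro}
\|\nabla^k(f-\CS_nf)\|_\mu\le\Big(1+\frac cn\Big)n^{k-r}\|\nabla^rf\|_\mu,
\end{equation}
and no method of approximation by polynomials of degree $n$ can lower the leading constant $1$, even for a single $k$ (Theorems \ref{thm:approx} and \ref{thm:sharp}). Thus the $L^2$ estimates of \cite{LX,F23} hold for all pairs $(s,\mu)$, for the standard inner product, and with the sharp constant. We do not consider $L^p$ for $p\ne2$.

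The reduction to one variable follows the plan of \cite{PPX}, and short connection formulas go back to the coherent pairs of \cite{IKNS}. The use of Jacobi polynomials with the lowered parameter $\mu-s$ is suggested by \cite{PPX,LX,F23}. That the highest derivative governs the asymptotics is a known principle in one variable \cite{MP}. The additional ingredients here are a formula that splits the $k$--th term of \eqref{eq:main-ip} into $k+1$ Jacobi integrals, and a decay estimate that takes the place of the usual duality argument.

The next section contains the background and the splitting formula. The polynomials of one variable are studied in Section 3, and the basis on the ball is assembled in Section 4. Asymptotics and approximation are the subject of Section 5.

\section{Classical polynomials and higher order gradients}

We write $[x]_k:=x(x-1)\cdots(x-k+1)$, $[x]_0:=1$, for the falling factorial, and
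$$
\|f\|_\mu:=\la f,f\ra_\mu^{1/2},\qquad|f|_k:=\|\nabla^kf\|_\mu,\qquad\|f\|_{s,\mu}:=\la f,f\ra_{s,\mu}^{1/2}.
$$
The letter $c$ stands for a positive constant that depends only on $d,\mu,s,\lambda_0,\dots,\lambda_s$ and, where it occurs, the smoothness index $r$.

\subsection{Classical orthogonal polynomials}
Our references for this subsection are \cite{DX,Sz}. Let $\Pi^d$ be the space of all polynomials in $d$ variables and $\Pi_n^d$ the subspace of degree at most $n$, with $\Pi_n^d=\{0\}$ for $n<0$. Let $\CP_n^d$ consist of the homogeneous polynomials of degree $n$ and $\CH_n^d$ of the harmonic ones among them. Then $\CP_n^d=\bigoplus_{0\le j\le n/2}\|x\|^{2j}\CH^d_{n-2j}$. Harmonics of different degrees are orthogonal for the inner product $\la\cdot,\cdot\ra_{\sph}$ of the normalized surface measure. We fix an orthonormal basis $\{Y_\nu^m:1\le\nu\le a_m^d\}$ of each $\CH_m^d$ and put
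$$
\beta_m:=m+\tfrac{d-2}2\ge0.
$$

For $\beta\ge0$ and $\alpha+\beta+j+1>0$, the monic multiple of the Jacobi polynomial $P_j^{(\alpha,\beta)}(2t-1)$ is
\begin{equation}\label{eq:jac}
p_j^{(\alpha,\beta)}(t)=\sum_{i=0}^j\frac{(-1)^i[j]_i[j+\beta]_i}{i!\,[\alpha+\beta+2j]_i}\,t^{j-i}.
\end{equation}
If $\alpha>-1$, these polynomials are orthogonal for $t^\beta(1-t)^\alpha$ on $[0,1]$, with squared norms
\begin{equation}\label{eq:h}
h_j^{(\alpha,\beta)}=\frac{j!\,\Gamma(j+\alpha+1)\Gamma(j+\beta+1)\Gamma(j+\alpha+\beta+1)}{\Gamma(2j+\alpha+\beta+1)\Gamma(2j+\alpha+\beta+2)}.
\end{equation}
The space $\CV_n^d(W_\mu)$ of classical orthogonal polynomials of degree $n$ has the basis
$$
P_{j,\nu}^n(x):=p_j^{(\mu,\beta_{n-2j})}(\|x\|^2)\,Y_\nu^{n-2j}(x),\qquad0\le j\le n/2,\quad1\le\nu\le a^d_{n-2j}.
$$
Let $S_n^\mu$ be the orthogonal projection of $L^2(W_\mu)$ onto $\Pi_n^d$, and let $E_n(u):=\|u-S_n^\mu u\|_\mu$. On arrays, $S_n^\mu$ acts entrywise.

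The differential equation of the classical polynomials has the following weak form; see \cite[Section 2]{F23}. If $\alpha>-1$ and $u=\sum_nu_n$ is a polynomial with $u_n\in\CV_n^d(W_\alpha)$, then
$$
\sum_nn(n+2\alpha+d)\|u_n\|_\alpha^2=b_\alpha\int_{\BB^d}\big(\|\nabla u\|^2-(x\cdot\nabla u)^2\big)W_\alpha\,dx.
$$
The expression in parentheses lies between $(1-\|x\|^2)\|\nabla u\|^2$ and $\|\nabla u\|^2$, and $2\alpha+d>0$. This gives the Jackson and Bernstein inequalities
\begin{align}
E_n(u)&\le(n+1)^{-1}|u|_1,&&u\in\Pi^d,\ n\ge0,\label{eq:jackson}\\
\int_{\BB^d}\|\nabla u\|^2W_{\alpha+1}\,dx&\le n(n+2\alpha+d)\int_{\BB^d}u^2W_\alpha\,dx,&&u\in\Pi_n^d.\label{eq:bernstein}
\end{align}

\subsection{Lowering the parameter}
Call a pair $(\alpha,n)$ \emph{admissible} if $\alpha+d/2+\lceil n/2\rceil>0$. This is the case for all $n$ if $\alpha>-1$, and for all $n\ge2s$ if $\alpha=\mu-s$. If $(\alpha,n)$ is admissible and $n\ge1$, so is $(\alpha+1,n-1)$. For an admissible pair and $p\in\CP_n^d$, put
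$$
V^\alpha p:=\sum_{0\le i\le n/2}\frac{(-1)^i}{4^i\,i!\,[\alpha+\frac d2+n-1]_i}\,\Delta^ip.
$$
For $\alpha>-1$ this is the classical monic orthogonal polynomial with leading part $p$. We need its properties for smaller $\alpha$ as well.

\begin{lem}\label{lem:V}
Let $(\alpha,n)$ be admissible and $p\in\CP_n^d$.
\begin{enumerate}[\rm(i)]
\item If $p=\|x\|^{2j}Y$ with $Y\in\CH_m^d$, then $V^\alpha p=p_j^{(\alpha,\beta_m)}(\|x\|^2)Y$. In particular, $V^\mu\CP_n^d=\CV_n^d(W_\mu)$.
\item $\partial_iV^\alpha p=V^{\alpha+1}\partial_ip$ for $1\le i\le d$.
\item With $\tau=\mu-\alpha$ and $\kappa=\mu+\frac d2+n$,
$$
V^\alpha p=\sum_{0\le i\le n/2}\binom\tau i\frac{(-1)^i}{4^i[\kappa-\tau-1]_i[\kappa-i]_i}\,V^\mu\Delta^ip.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:jac} and
\begin{equation}\label{eq:Delta}
\Delta^i(\|x\|^{2j}Y)=4^i[j]_i[j+\beta_m]_i\|x\|^{2j-2i}Y.
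\end{equation}
Part (ii) holds because the coefficients of $V^\alpha$ depend on $\alpha$ and $n$ only through $\alpha+n$. For (iii), it suffices to match the coefficients of $\Delta^lp$, $l\le n/2$, that is, to show
\begin{equation}\label{eq:rational}
\frac1{l!\,[\kappa-\tau-1]_l}=\sum_{i=0}^l\binom\tau i\frac1{[\kappa-\tau-1]_i\,[\kappa-i]_i\,(l-i)!\,[\kappa-2i-1]_{l-i}}.
\end{equation}
All the denominators are positive under our assumptions. Now \eqref{eq:rational} is an identity between rational functions of $\kappa$ and $\tau$, and it does not involve $d$. In one variable, $V^\alpha x^n$ is the monic multiple of the Gegenbauer polynomial $C_n^{\alpha+1/2}$, and (iii) is the monic form of Gegenbauer's formula \cite[(18.18.16)]{DLMF}
$$
C_n^a=\sum_{0\le i\le n/2}\frac{(a-b)_i\,(a)_{n-i}\,(b+n-2i)}{i!\,(b)_{n-i+1}}\,C^b_{n-2i},\qquad a,b>0,
$$
where $(a)_i$ is the rising factorial, $b=\kappa-n$ and $a=\kappa-\tau-n$. Taking $n=2l$ gives \eqref{eq:rational} on an open set of $(\kappa,\tau)$, hence identically.
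\end{proof}

\subsection{Higher order gradients and spherical harmonics}
Let $\theta_0:=0$ and $\theta_m:=m/(2m+d-2)$ for $m\ge1$. Define $\pi^m_{0,0}:=1$, $\pi^m_{a,b}:=0$ if $a<0$ or $b<0$, and otherwise
\begin{equation}\label{eq:pi}
\pi^m_{a,b}:=(1-\theta_m)\,\pi^{m+1}_{a-1,b}+\theta_m\,\pi^{m-1}_{a,b-1},
\end{equation}
the last term being absent if $m=0$. Consider the walk on the nonnegative integers that moves from $i$ to $i-1$ with probability $\theta_i$, and to $i+1$ otherwise. Then $\pi^m_{a,b}$ is the probability that, starting from $m$, exactly $a$ of its first $a+b$ steps go up. Hence
$$
\pi^m_{a,b}\ge0,\qquad\sum_{a+b=k}\pi^m_{a,b}=1,\qquad\pi^m_{a,b}=0\ \text{ if }\ b>m+a.
$$
We also need the differential operators
$$
D^\beta_{a,b}:=\Big(\frac d{dt}\Big)^a\Big[t\frac d{dt}+\beta\Big]_b,\qquad\text{so that}\qquad D^\beta_{a,b}\,t^j=[j]_a[j+\beta]_b\,t^{j-a}.
$$
For polynomials $f,g$ of one variable and $\beta=\beta_m$, set
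\begin{equation}\label{eq:form-k}
(f,g)_{k,m}:=4^k\sum_{\substack{a+b=k\\b\le m+a}}\pi^m_{a,b}\int_0^1D^\beta_{a,b}f(t)\,D^\beta_{a,b}g(t)\,t^{\beta+a-b}(1-t)^\mu\,dt.
\end{equation}
The case $k=1$ of the next lemma is contained in \cite{PPX}. The first order splitting used in its proof is also known; see, for example, \cite{VLBOB}.

\begin{lem}\label{lem:split}
Let $F=f(\|x\|^2)Y$ and $G=g(\|x\|^2)Z$, where $Y\in\CH_m^d$ and $Z\in\CH^d_{m'}$. For every $k\ge0$,
$$
\la\nabla^kF,\nabla^kG\ra_\mu=c_\mu\la Y,Z\ra_{\sph}\,(f,g)_{k,m},\qquad c_\mu:=\frac{\Gamma(\mu+1+\frac d2)}{\Gamma(\mu+1)\Gamma(\frac d2)}.
$$
\end{lem}

\begin{proof}
For $k=0$, use polar coordinates with $t=\|x\|^2$. For the induction step, let $\beta=\beta_m$ and define
$$
Y_i^-:=\frac{\partial_iY}{2\beta}\quad(Y_i^-:=0\text{ if }m=0),\qquad Y_i^+:=x_iY-\|x\|^2Y_i^-,
$$
and likewise $Z_i^\pm$. Since $\Delta(x_iY)=2\partial_iY=\Delta(\|x\|^2Y_i^-)$, we have $Y_i^\pm\in\CH^d_{m\pm1}$. With $\hat f:=tf'+\beta f$, the product rule gives
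\begin{equation}\label{eq:first}
\partial_iF=2f'(\|x\|^2)\,Y_i^++2\hat f(\|x\|^2)\,Y_i^-.
\end{equation}
We claim that
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_i\la Y_i^+,Z_i^-\ra_{\sph}=\sum_i\la Y_i^-,Z_i^+\ra_{\sph}=0,\\
\sum_i\la Y_i^-,Z_i^-\ra_{\sph}=\theta_m\la Y,Z\ra_{\sph},\qquad\sum_i\la Y_i^+,Z_i^+\ra_{\sph}=(1-\theta_m)\la Y,Z\ra_{\sph}.
\end{gathered}
\end{equation}
Indeed, $x_iY=Y_i^++Y_i^-$ on the sphere, and $\sum_ix_iZ_i^-=\theta_{m'}Z$ by Euler's identity. Therefore
$$
\sum_i\la Y_i^+,Z_i^-\ra_{\sph}+\sum_i\la Y_i^-,Z_i^-\ra_{\sph}=\theta_{m'}\la Y,Z\ra_{\sph}.
$$
The first sum vanishes unless $m'=m+2$. The second sum and the right hand side vanish unless $m'=m$. This determines both sums. The other mixed sum vanishes by symmetry, and the last formula in \eqref{eq:sums} follows from $\sum_i\la x_iY,x_iZ\ra_{\sph}=\la Y,Z\ra_{\sph}$.

Now $\la\nabla^kF,\nabla^kG\ra_\mu=\sum_i\la\nabla^{k-1}\partial_iF,\nabla^{k-1}\partial_iG\ra_\mu$. By \eqref{eq:first}, the induction hypothesis and \eqref{eq:sums}, this is zero if $m\ne m'$, and for $m=m'$ it equals
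$$
4c_\mu\la Y,Z\ra_{\sph}\Big[(1-\theta_m)(f',g')_{k-1,m+1}+\theta_m(\hat f,\hat g)_{k-1,m-1}\Big].
$$
Testing on monomials shows that $D^{\beta+1}_{a-1,b}f'=D^\beta_{a,b}f$ for $a\ge1$, and $D^{\beta-1}_{a,b-1}\hat f=D^\beta_{a,b}f$ for $b\ge1$. By \eqref{eq:pi}, four times the square bracket is therefore $(f,g)_{k,m}$.
\end{proof}

\section{Sobolev orthogonal polynomials of order $s$ in one variable}

Throughout this section $m\ge0$ is fixed and $\beta=\beta_m$.

\begin{defn}
With $(\cdot,\cdot)_{k,m}$ as in \eqref{eq:form-k}, let
$$
(f,g)_m:=\sum_{k=0}^s\lambda_k(f,g)_{k,m}.
$$
We denote by $q_j=q_j^{(m)}$ the monic orthogonal polynomial of degree $j$ for $(\cdot,\cdot)_m$, and we put $\wt h_j=\wt h_j^{(m)}:=(q_j,q_j)_m$.
\end{defn}

Every form $(\cdot,\cdot)_{k,m}$ is nonnegative and $\lambda_0>0$, so $(\cdot,\cdot)_m$ is an inner product. For $s=1$ it is, up to a constant factor and the substitution $t\mapsto2t-1$, the one in \cite[Section 4]{PPX}.

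We shall compare $q_j$ with the monic polynomial
\begin{equation}\label{eq:u}
u_j=u_j^{(m)}:=p_j^{(\mu-s_j,\beta)},\qquad s_j:=\begin{cases}s,&m+2j\ge2s,\\0,&m+2j<2s.\end{cases}
\end{equation}
The pair $(\mu-s_j,m+2j)$ is always admissible, so no value of $\mu>-1$ is exceptional. Let $\kappa_j:=\mu+\beta+2j+1$. For $0\le k\le s$, define
\begin{equation}\label{eq:N}
N_j^k:=4^k[\kappa_j]_k[\kappa_j-1]_k\,h_j^{(\mu,\beta)}\sum_{\substack{a+b=k\\a\le j,\ b\le m+a}}\pi^m_{a,b}\,\frac{[j]_a[j+\beta]_b}{[j+\mu]_a[j+\mu+\beta]_b}.
\end{equation}
For $0\le i\le j$, define
\begin{equation}\label{eq:C}
C^k_{j,j-i}:=(-1)^i\binom{s_j-k}i\frac{[j]_i[j+\beta]_i}{[\kappa_j-s_j-1]_i[\kappa_j-k-i]_i}\qquad\text{if }m+2(j-i)\ge k,
\end{equation}
and $C^k_{j,j-i}:=0$ otherwise. All factors in the denominators of \eqref{eq:N} and \eqref{eq:C} are positive.

\begin{prop}\label{prop:gram}
For $j,l\ge0$ and $0\le k\le s$,
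\begin{equation}\label{eq:gram-k}
(u_j,u_l)_{k,m}=\sum_{v=0}^{\min\{j,l\}}C^k_{j,v}C^k_{l,v}N^k_v.
\end{equation}
Consequently, the Gram matrix of the $u_j$ has the entries
\begin{equation}\label{eq:G}
G_{j,l}:=(u_j,u_l)_m=\sum_{k=0}^s\lambda_k\sum_{v=0}^{\min\{j,l\}}C^k_{j,v}C^k_{l,v}N^k_v.
\end{equation}
Moreover, $G_{j,l}=0$ if $|j-l|>s$, and $G_{j,j-s}\ne0$ for $j\ge s$.
\end{prop}

\begin{proof}
Fix $a+b=k$ with $m':=m+a-b\ge0$, and let $\beta':=\beta_{m'}=\beta+a-b$. If $a>j$, then $D^\beta_{a,b}u_j=0$. If $a\le j$, we apply $D^\beta_{a,b}$ to \eqref{eq:jac} and use the identity $[x]_i[x-i]_a=[x]_a[x-a]_i$ to obtain
$$
D^\beta_{a,b}u_j=[j]_a[j+\beta]_b\,p_{j-a}^{(\mu-s_j+k,\beta')}.
$$
Next we apply Lemma \ref{lem:V}(iii) to $\|x\|^{2(j-a)}Y$ with $0\ne Y\in\CH^d_{m'}$. This polynomial has degree $m+2j-k$, so that $\kappa=\kappa_j-k$ and $\tau=s_j-k$. By Lemma \ref{lem:V}(i) and \eqref{eq:Delta},
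$$
p_{j-a}^{(\mu-s_j+k,\beta')}=\sum_{i=0}^{j-a}(-1)^i\binom{s_j-k}i\frac{[j-a]_i[j+\beta-b]_i}{[\kappa_j-s_j-1]_i[\kappa_j-k-i]_i}\,p_{j-a-i}^{(\mu,\beta')}.
$$
The same identity for falling factorials, with $v=j-i$, now yields
$$
D^\beta_{a,b}u_j=\sum_{v=a}^jC^k_{j,v}\,[v]_a[v+\beta]_b\,p_{v-a}^{(\mu,\beta')}.
$$
Here $m+2v\ge m+2a\ge k$, as required in \eqref{eq:C}. The coefficients $C^k_{j,v}$ depend on $a$ and $b$ only through their sum. The polynomials $p_{v-a}^{(\mu,\beta')}$ are orthogonal for the weight in the $(a,b)$ term of \eqref{eq:form-k}, and by \eqref{eq:h}
$$
h_{v-a}^{(\mu,\beta')}=\frac{[\kappa_v]_k[\kappa_v-1]_k}{[v]_a[v+\mu]_a[v+\beta]_b[v+\mu+\beta]_b}\,h_v^{(\mu,\beta)}.
$$
Substituting into \eqref{eq:form-k} and summing over $a+b=k$ proves \eqref{eq:gram-k}, and hence \eqref{eq:G}.

If $j\ge s$, then $s_j=s$, and the binomial coefficient in \eqref{eq:C} shows that $C^k_{j,v}=0$ for $v<j-s+k$. Thus $G_{j,l}=0$ for $l<j-s$, while $G_{j,j-s}=\lambda_0C^0_{j,j-s}h_{j-s}^{(\mu,\beta)}\ne0$.
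\end{proof}

For example, let $d=2$, $\mu=m=0$ and $s=j=2$, so that $u_2=(t-1)^2$. For $k=0,1,2$, formula \eqref{eq:gram-k} gives $\frac1{180}+\frac1{12}+\frac19=\frac15$, $\frac49+\frac89=\frac43$ and $\frac{64}3$. These are the values of $|(\|x\|^2-1)^2|_k^2$ on the disk.

Since the Gram matrix is banded and explicit, its triangular factorization produces the $q_j$. We write $j_*:=\max\{0,j-s\}$.

\begin{prop}\label{prop:rec}
For $j\ge0$,
\begin{equation}\label{eq:connect}
u_j=q_j+\sum_{l=j_*}^{j-1}\gamma_{j,l}\,q_l.
\end{equation}
The coefficients and the norms are determined, for $j=0,1,2,\dots$ in turn, by
\begin{equation}\label{eq:rec}
\begin{aligned}
\gamma_{j,l}&=\frac1{\wt h_l}\Big(G_{j,l}-\sum_{v=j_*}^{l-1}\gamma_{j,v}\gamma_{l,v}\wt h_v\Big),\qquad l=j_*,\dots,j-1,\\
\wt h_j&=G_{j,j}-\sum_{v=j_*}^{j-1}\gamma_{j,v}^2\wt h_v.
\end{aligned}
\end{equation}
Furthermore, $\gamma_{j,j-s}\ne0$ for $j\ge s$.
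\end{prop}

\begin{proof}
By Proposition \ref{prop:gram}, $u_j$ is orthogonal to $u_l$ for $l<j_*$, hence to every polynomial of degree less than $j_*$. Since $u_j$ is monic, its expansion in the $q_l$ has the form \eqref{eq:connect}. Taking the inner product of the expansions of $u_j$ and $u_l$, for $j_*\le l\le j$, gives \eqref{eq:rec}. In particular, $\gamma_{j,j-s}=G_{j,j-s}/\wt h_{j-s}\ne0$.
\end{proof}

For $s=1$, relation \eqref{eq:connect} has two terms and \eqref{eq:rec} is a continued fraction, as in \cite[Section 4]{PPX}. There the relation is derived when the exponent of the weight in the Sobolev inner product is positive. Here it holds on the whole range $\mu>-1$.

\section{Sobolev inner product of order $s$ on the unit ball}

Let $\CV_n^d(\nabla^s,W_\mu)$ be the space of polynomials in $\Pi_n^d$ that are orthogonal to $\Pi_{n-1}^d$ for the inner product \eqref{eq:main-ip}. For $0\le j\le n/2$, $m=n-2j$ and $1\le\nu\le a_m^d$, define
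$$
R^n_{j,\nu}(x):=q_j^{(m)}(\|x\|^2)\,Y_\nu^m(x),\qquad Q^n_{j,\nu}(x):=u_j^{(m)}(\|x\|^2)\,Y_\nu^m(x).
$$
Whenever a quantity from Section 3 appears together with these polynomials, it is taken with this value of $m$.

\begin{thm}\label{thm:basis}
Let $s\ge1$ and $\mu>-1$. The polynomials $R^n_{j,\nu}$, $0\le j\le n/2$, $1\le\nu\le a^d_{n-2j}$, form a mutually orthogonal basis of $\CV_n^d(\nabla^s,W_\mu)$, and
$$
\la R^n_{j,\nu},R^n_{j,\nu}\ra_{s,\mu}=c_\mu\wt h_j^{(n-2j)}.
$$
They are generated from the classical polynomials by
\begin{equation}\label{eq:ball-rec}
R^n_{j,\nu}+\sum_{i=1}^{\min\{s,j\}}\gamma_{j,j-i}\,R^{n-2i}_{j-i,\nu}=Q^n_{j,\nu}=\sum_{i=0}^{\min\{s,j\}}C^0_{j,j-i}\,P^{n-2i}_{j-i,\nu},
\end{equation}
where $C^0_{j,l}$ is given by \eqref{eq:C}, and $\gamma_{j,l}$ and $\wt h_j$ are given by \eqref{eq:G} and \eqref{eq:rec}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:split},
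$$
\la R^n_{j,\nu},R^{n'}_{l,\eta}\ra_{s,\mu}=c_\mu\,\delta_{n-2j,n'-2l}\,\delta_{\nu,\eta}\,\big(q_j^{(n-2j)},q_l^{(n-2j)}\big)_{n-2j}.
$$
This vanishes unless $(n,j,\nu)=(n',l,\eta)$, in which case it is $c_\mu\wt h_j^{(n-2j)}$. The leading parts $\|x\|^{2j}Y_\nu^{n-2j}$ form a basis of $\CP_n^d$, so the polynomials $R^{n'}_{l,\eta}$ with $n'\le n$ form a basis of $\Pi_n^d$. The first assertion follows. The first equality in \eqref{eq:ball-rec} is \eqref{eq:connect} multiplied by $Y_\nu^{n-2j}$. The second is Lemma \ref{lem:V}(iii) with $\tau=s_j$, combined with \eqref{eq:Delta}.
\end{proof}

\section{Asymptotics and Fourier orthogonal expansions}

Let $H^r(W_\mu)$ be the space of functions whose weak derivatives of order at most $r$ belong to $L^2(W_\mu)$. By \cite[Lemma 2.2]{F17}, $C^\infty(\BB^d)$ is dense in $H^r(W_\mu)$ for $\mu>-1$, where $\BB^d$ is the closed ball. Hence so is $\Pi^d$. For $f\in H^s(W_\mu)$, the partial sum
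$$
\CS_nf:=\sum_{l=0}^n\sum_{j,\nu}\frac{\la f,R^l_{j,\nu}\ra_{s,\mu}}{c_\mu\wt h_j^{(l-2j)}}\,R^l_{j,\nu}
$$
is the orthogonal projection of $f$ onto $\Pi_n^d$ for \eqref{eq:main-ip}. We study it by comparison with a simpler projection.

\subsection{An auxiliary projection}
For $n\ge2s$, let $\CU_n:=V^{\mu-s}\CP_n^d$, which is the span of the $Q^n_{j,\nu}$. Since $V^{\mu-s}p$ has leading part $p$, we have $\Pi^d=\Pi_l^d\oplus\bigoplus_{n>l}\CU_n$ for every $l\ge2s-1$. Let $T_l:\Pi^d\to\Pi_l^d$ be the projection given by this decomposition. Clearly $T_lT_{l'}=T_{\min\{l,l'\}}$.

\begin{lem}\label{lem:T}
Let $l\ge2s-1$, $f\in\Pi^d$ and $w=f-T_lf$.
\begin{enumerate}[\rm(i)]
\item For $0\le k\le s$, the entries of $\nabla^kw$ are orthogonal to $\Pi^d_{l-2s+k}$ in $L^2(W_\mu)$. In particular, $\la w,P\ra_{s,\mu}=0$ for $P\in\Pi^d_{l-2s}$.
\item $\nabla^sT_lf=S^\mu_{l-s}\nabla^sf$. In particular, $|w|_s=E_{l-s}(\nabla^sf)$ and $|T_lf|_s^2+|w|_s^2=|f|_s^2$.
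\item If $l\ge2s$ and $0\le k\le k'\le s$, then $|w|_k\le(l-2s+1)^{k-k'}|w|_{k'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $w$ is a sum of terms $V^{\mu-s}p$ with $p\in\CP_n^d$ and $n>l$. Let $\partial$ be a partial derivative of order $k\le s$. By Lemma \ref{lem:V}(ii), $\partial V^{\mu-s}p=V^{\mu-(s-k)}\partial p$. By Lemma \ref{lem:V}(iii) with $\tau=s-k$, this belongs to $\sum_{i=0}^{s-k}\CV^d_{n-k-2i}(W_\mu)$. The smallest degree that occurs is $n-2s+k>l-2s+k$, which proves (i). Part (ii) is the case $k=s$ of (i), because $\nabla^sT_lf$ has degree at most $l-s$. Finally, (i) and \eqref{eq:jackson} give $|w|_k\le(l-2s+1)^{-1}|w|_{k+1}$ for $k<s$, and (iii) follows.
\end{proof}

The two estimates below are essentially known (see \cite{F23}, and also \cite{PX} for the first). They follow quickly from the lemma.

\begin{cor}
For $u\in\Pi^d$,
\begin{align}
E_l(u)&\le(l+1)^{-1}E_{l-1}(\nabla u),&&l\ge1,\label{eq:EE}\\
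|u|_k&\le c\,\|u\|_{s,\mu},&&0\le k\le s.\label{eq:equiv}
\end{align}
\end{cor}

\begin{proof}
For \eqref{eq:EE}, take $T_l$ with $s=1$. By \eqref{eq:jackson} and Lemma \ref{lem:T}(ii),
$$
E_l(u)=E_l(u-T_lu)\le(l+1)^{-1}|u-T_lu|_1=(l+1)^{-1}E_{l-1}(\nabla u).
$$
For \eqref{eq:equiv}, Lemma \ref{lem:T} gives $|u-T_{2s}u|_k\le|u|_s$ for $0\le k\le s$. Since $\Pi^d_{2s}$ has finite dimension, $|T_{2s}u|_k\le c\|T_{2s}u\|_\mu\le c(\|u\|_\mu+|u|_s)$. Now use $\lambda_0,\lambda_s>0$.
\end{proof}

The next lemma shows that, for a polynomial orthogonal to $\Pi_n^d$, the parts $T_lg$ decay rapidly as $l$ moves down from $n$.

\begin{lem}\label{lem:decay}
Let $l\ge4s$, and let $g\in\Pi^d$ satisfy $\la g,P\ra_{s,\mu}=0$ for all $P\in\Pi_l^d$. Then
$$
\|T_lg\|_{s,\mu}\le c\,l^{-2}\min\big\{|g-T_lg|_s,\ |T_{l+2s}g|_s\big\}.
$$
\end{lem}

\begin{proof}
Put $v=T_lg$, $w=T_{l+2s}g-T_lg$ and $z=v-T_{l-2s}v$. Both $g$ and, by Lemma \ref{lem:T}(i), $g-T_{l+2s}g$ are orthogonal to $v$ for \eqref{eq:main-ip}. Hence so is their difference $v+w$. Since $w=w-T_lw$, the same lemma shows that $w$ is orthogonal to $T_{l-2s}v$, and that $\la\nabla^sw,\nabla^sz\ra_\mu=0$. Therefore
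$$
\|v\|_{s,\mu}^2=-\la w,v\ra_{s,\mu}=-\la w,z\ra_{s,\mu}\le\sum_{k=0}^{s-1}\lambda_k|w|_k|z|_k.
$$
For $k<s$, parts (ii) and (iii) of Lemma \ref{lem:T} give
$$
|w|_k\le\frac{|w|_s}{l-2s+1},\qquad|z|_k\le\frac{|z|_s}{l-4s+1}\le\frac{|v|_s}{l-4s+1}.
$$
It follows that $\|v\|_{s,\mu}\le c\,l^{-2}|w|_s$. Finally, $w=T_{l+2s}(I-T_l)g=(I-T_l)T_{l+2s}g$, and neither $T_{l+2s}$ nor $I-T_l$ increases $|\cdot|_s$.
\end{proof}

\begin{prop}\label{prop:close}
For $n\ge2s$, $f\in\Pi^d$ and $0\le k\le s$,
$$
|\CS_nf-T_nf|_k\le c\,n^{k-s-2}E_{n-s}(\nabla^sf).
$$
\end{prop}

\begin{proof}
Let $g=f-\CS_nf$, $v=T_ng=T_nf-\CS_nf$ and $\CE=E_{n-s}(\nabla^sf)$. Then $g-T_ng=f-T_nf$, so that $|g-T_ng|_s=\CE$.

Suppose first that $n<2s^2+4s$. Since $v=-\CS_n(f-T_nf)$, Lemma \ref{lem:T}(iii) gives $\|v\|_{s,\mu}\le\|f-T_nf\|_{s,\mu}\le c\,\CE$. As $n$ is bounded, the claim follows from \eqref{eq:equiv}.

Now let $n\ge2s^2+4s$. Lemma \ref{lem:decay} with $l=n$ gives $\|v\|_{s,\mu}\le c\,n^{-2}\CE$. For $l=n-2si$, $1\le i\le s$, we have $l\ge4s$ and $n\le c\,l$, and the same lemma gives
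$$
\|T_lg\|_{s,\mu}\le c\,n^{-2}\|T_{l+2s}g\|_{s,\mu}.
$$
Taking $l=n-2s^2$ and combining these $s+1$ estimates, we obtain
$$
\|T_lv\|_{s,\mu}=\|T_lg\|_{s,\mu}\le c\,n^{-2s-2}\CE.
$$
By Lemma \ref{lem:T} and \eqref{eq:equiv},
$$
|v|_k\le|v-T_lv|_k+|T_lv|_k\le c\,n^{k-s}|v|_s+c\,n^{-2s-2}\CE\le c\,n^{k-s-2}\CE.\qedhere
$$
\end{proof}

\subsection{Asymptotics of the basis}
For $n\ge2s$ we have $Q^n_{j,\nu}=p_j^{(\mu-s,\beta_{n-2j})}(\|x\|^2)Y_\nu^{n-2j}$, which does not depend on $\lambda_0,\dots,\lambda_s$.

\begin{thm}\label{thm:asymp}
For $n>2s$, $0\le j\le n/2$, $1\le\nu\le a^d_{n-2j}$ and $0\le k\le s$,
$$
\big|R^n_{j,\nu}-Q^n_{j,\nu}\big|_k\le\frac c{n^2}\,\big|Q^n_{j,\nu}\big|_k\qquad\text{and}\qquad\bigg|\frac{\wt h_j^{(n-2j)}}{\lambda_sN_j^s}-1\bigg|\le\frac c{n^2},
$$
where $N_j^s$ is given by \eqref{eq:N} and $c$ is independent of $n$, $j$ and $\nu$.
\end{thm}

\begin{proof}
Write $R$ and $Q$ for the two polynomials. They have the same leading part and $R$ is orthogonal to $\Pi^d_{n-1}$, so $Q-R=\CS_{n-1}Q$. Moreover, $T_{n-1}Q=0$. Proposition \ref{prop:close} and Lemma \ref{lem:T}(iii) give
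\begin{equation}\label{eq:RQ}
|R-Q|_k\le c\,n^{k-s-2}|Q|_s,\qquad|Q|_k\le c\,n^{k-k'}|Q|_{k'},\qquad0\le k\le k'\le s.
\end{equation}
By Lemma \ref{lem:split} and \eqref{eq:gram-k}, $|Q|_s^2=c_\mu N_j^s$ and $|Q|_0^2\ge c_\mu h_j^{(\mu,\beta)}$. Each fraction in \eqref{eq:N} is a product of $s$ factors $y/(y+\mu)$ with $y\ge1$, and is therefore bounded. Since the $\pi^m_{a,b}$ sum to one and $\kappa_j=\mu+d/2+n$, it follows that $N_j^s\le c\,n^{2s}h_j^{(\mu,\beta)}$. Thus
$$
|Q|_s\le c\,n^s|Q|_0\le c\,n^{s-k}|Q|_k,
$$
and the first estimate follows from \eqref{eq:RQ}. For the second, \eqref{eq:RQ} shows that
$$
c_\mu\wt h_j^{(n-2j)}=\|Q\|_{s,\mu}^2-\|Q-R\|_{s,\mu}^2=\lambda_s|Q|_s^2\big(1+O(n^{-2})\big).\qedhere
$$
\end{proof}

\subsection{Simultaneous approximation}
We now prove \eqref{eq:intro}, in a slightly stronger form.

\begin{thm}\label{thm:approx}
Let $\mu>-1$, $r\ge s\ge1$ and $n\ge\max\{2s,r\}$. For $f\in H^r(W_\mu)$ and $0\le k\le s$,
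$$
\|\nabla^k(f-\CS_nf)\|_\mu\le\Big(1+\frac cn\Big)n^{k-r}E_{n-r}(\nabla^rf)\le\Big(1+\frac cn\Big)n^{k-r}\|\nabla^rf\|_\mu.
$$
\end{thm}

\begin{proof}
For fixed $n$, all three expressions are continuous on $H^r(W_\mu)$, so we may assume that $f$ is a polynomial. By Lemma \ref{lem:T} and Proposition \ref{prop:close},
\begin{align*}
|f-\CS_nf|_k&\le|f-T_nf|_k+|T_nf-\CS_nf|_k\\
&\le\Big((n-2s+1)^{k-s}+c\,n^{k-s-2}\Big)E_{n-s}(\nabla^sf).
\end{align*}
Applying \eqref{eq:EE} entrywise $r-s$ times, we obtain
$$
E_{n-s}(\nabla^sf)\le E_{n-r}(\nabla^rf)\prod_{i=s}^{r-1}(n-i+1)^{-1}.
$$
The product of the two numerical factors is at most $(1+c/n)n^{k-r}$.
\end{proof}

Our last result shows that the leading constant cannot be improved, even if the approximating polynomial may depend on $k$ and, nonlinearly, on $f$.

\begin{thm}\label{thm:sharp}
Let $\mu>-1$, $0\le k\le s\le r$, and let $\mathcal B_r:=\{f\in H^r(W_\mu):|f|_r\le1\}$. Then
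$$
\lim_{n\to\infty}n^{r-k}\sup_{f\in\mathcal B_r}|f-\CS_nf|_k=\lim_{n\to\infty}n^{r-k}\sup_{f\in\mathcal B_r}\,\inf_{P\in\Pi_n^d}|f-P|_k=1.
$$
\end{thm}

\begin{proof}
In view of Theorem \ref{thm:approx}, it suffices to show that the lower limit of the second sequence is at least $1$. Fix $\varepsilon>0$, and choose $0<\delta<1$ such that $\rho:=(1+\varepsilon)\sqrt{1-\delta^2}>1$. Let $\phi$ be a smooth function supported in $\{\|x\|<\delta\}$ with $\|\phi\|_\mu=\sqrt2$. With $\omega=(1+\varepsilon)n$, put
$$
f_n(x):=\phi(x)\cos(\omega x_1),\qquad\phi_n(x):=\phi(x)\cos(\omega x_1+k\pi/2).
$$
The Leibniz rule and the Riemann--Lebesgue lemma give, as $n\to\infty$,
\begin{equation}\label{eq:packet}
|f_n|_r=(1+o(1))\,\omega^r,\qquad\|\omega^{-k}\partial_1^kf_n-\phi_n\|_\mu\to0,\qquad\|\phi_n\|_\mu\to1.
\end{equation}

We claim that $\|S_n^\mu\phi_n\|_\mu\to0$. Let $P\in\Pi_n^d$ with $\|P\|_\mu=1$. On $\{\|x\|\le\delta\}$ we have $W_\mu\le(1-\delta^2)^{-i}W_{\mu+i}$. Applying \eqref{eq:bernstein} with $\alpha=\mu,\dots,\mu+i-1$, we get
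\begin{equation}\label{eq:interior}
\Big(b_\mu\int_{\|x\|\le\delta}|\partial_1^iP|^2W_\mu\,dx\Big)^{1/2}\le\Big(\frac{n+2\mu+2i+d}{\sqrt{1-\delta^2}}\Big)^i.
\end{equation}
Fix an integer $L\ge1$. Integrating by parts $L$ times in $x_1$ gives
$$
|\la\phi_n,P\ra_\mu|\le b_\mu\,\omega^{-L}\int_{\|x\|\le\delta}\big|\partial_1^L(\phi W_\mu P)\big|\,dx.
$$
Expand the derivative by the Leibniz rule, and use the Cauchy--Schwarz inequality and \eqref{eq:interior}. The term in which all $L$ derivatives fall on $P$ contributes at most $\sqrt2\,\rho^{-L}(1+o(1))$. The other terms contribute $O(1/n)$. Both bounds are uniform in $P$. Hence $\limsup_n\|S_n^\mu\phi_n\|_\mu\le\sqrt2\,\rho^{-L}$ for every $L$, which proves the claim.

By the claim and \eqref{eq:packet},
$$
\inf_{P\in\Pi_n^d}|f_n-P|_k\ge E_n(\partial_1^kf_n)=(1+o(1))\,\omega^k.
$$
Testing with $f_n/|f_n|_r\in\mathcal B_r$ shows that the lower limit in question is at least $(1+\varepsilon)^{k-r}$. Letting $\varepsilon\to0$ finishes the proof.
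\end{proof}

\begin{thebibliography}{99}

\bibitem{DFLPP}
A. M. Delgado, L. Fern\'andez, D. S. Lubinsky, T. E. P\'erez and M. A. Pi\~nar,
Sobolev orthogonal polynomials on the unit ball via outward normal derivatives,
\emph{J. Math. Anal. Appl.} \textbf{440} (2016), 716--740.

\bibitem{DX}
C. F. Dunkl and Y. Xu,
\emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{F17}
L. E. Figueroa,
Orthogonal polynomial projection error measured in Sobolev norms in the unit ball,
\emph{J. Approx. Theory} \textbf{220} (2017), 31--43.

\bibitem{F23}
L. E. Figueroa,
Weighted Sobolev orthogonal polynomials and approximation in the ball,
arXiv:2308.05469.

\bibitem{IKNS}
A. Iserles, P. E. Koch, S. P. N{\o}rsett and J. M. Sanz-Serna,
On polynomials orthogonal with respect to certain Sobolev inner products,
\emph{J. Approx. Theory} \textbf{65} (1991), 151--175.

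\bibitem{LX}
H. Li and Y. Xu,
Spectral approximation on the unit ball,
\emph{SIAM J. Numer. Anal.} \textbf{52} (2014), 2647--2675.

\bibitem{LPP}
F. Lizarte, T. E. P\'erez and M. A. Pi\~nar,
The radial part of a class of Sobolev polynomials on the unit ball,
\emph{Numer. Algorithms} \textbf{87} (2021), 1369--1389.

\bibitem{MX}
F. Marcell\'an and Y. Xu,
On Sobolev orthogonal polynomials,
\emph{Expo. Math.} \textbf{33} (2015), 308--352.

\bibitem{MPPR}
M. E. Marriaga, T. E. P\'erez, M. A. Pi\~nar and M. J. Recarte,
Approximation via gradients on the ball. The Zernike case,
\emph{J. Comput. Appl. Math.} \textbf{430} (2023), 115258.

\bibitem{MPR}
M. E. Marriaga, T. E. P\'erez and M. J. Recarte,
Simultaneous approximation via Laplacians on the unit ball,
\emph{Mediterr. J. Math.} \textbf{20} (2023), 316.

\bibitem{MP}
A. Mart\'inez-Finkelshtein and H. Pijeira Cabrera,
Strong asymptotics for Sobolev orthogonal polynomials,
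\emph{J. Anal. Math.} \textbf{78} (1999), 143--156.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, Chapter 18, \texttt{dlmf.nist.gov}.

\bibitem{PPX}
T. E. P\'erez, M. A. Pi\~nar and Y. Xu,
Weighted Sobolev orthogonal polynomials on the unit ball,
\emph{J. Approx. Theory} \textbf{171} (2013), 84--104.

\bibitem{P26}
M. A. Pi\~nar,
A fully diagonalized spectral method on the unit ball,
arXiv:2601.15911.

\bibitem{PX}
M. A. Pi\~nar and Y. Xu,
Best polynomial approximation on the unit ball,
\emph{IMA J. Numer. Anal.} \textbf{38} (2018), 1209--1228.

\bibitem{Sz}
G. Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{VLBOB}
G. M. Vasil, D. Lecoanet, K. J. Burns, J. S. Oishi and B. P. Brown,
Tensor calculus in spherical coordinates using Jacobi polynomials. Part I,
\emph{J. Comput. Phys. X} \textbf{3} (2019), 100013.

\bibitem{Xu08}
Y. Xu,
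Sobolev orthogonal polynomials defined via gradient on the unit ball,
\emph{J. Approx. Theory} \textbf{152} (2008), 52--65.

\end{thebibliography}

\end{document}
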